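\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pn}{\hat P_n}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\CP}{\mathrm{CP}}
\DeclareMathOperator{\osc}{osc}

\title{Sharp Maximal Inequalities for Empirical Processes\\ under General Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the uniform deviation of sample averages for data that need not be stationary, mixing, or ordered in time. Suppose that, whatever has been observed so far, one more observation changes the predictive laws of the others by at most $K-1$ in summed total variation. We prove that the empirical measure is then dominated, in the convex order, by a weighted independent sample whose size is of order $n/K$. For every class of functions and every marginal law, the worst possible error is, up to universal constants, that of a Dirichlet process with precision $n/K$. In particular, the IID rates of uniform convergence hold under Dobrushin's condition. A second inequality applies to every sample. It covers arbitrary mixing rates and long memory, and for VC classes it loses a logarithm that cannot be removed.
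\end{abstract}

\section{Introduction}

Uniform laws of large numbers and convergence rates of estimators both rest on maximal inequalities. Let $X_1,\dots,X_n$ have laws $P_1,\dots,P_n$, let $P:=n^{-1}\sum_iP_i$, and let $\Pn$ be the empirical measure. This paper studies bounds of the form
\begin{align}\label{eqn:max}
E\|\Pn-P\|_{\F}:=E\sup_{f\in\F}\Big|\frac1n\sum_{i=1}^n\big(f(X_i)-Ef(X_i)\big)\Big|\le\Gamma_n
\end{align}
when the $X_i$ are dependent.

For independent data such bounds come from symmetrization. For time series the usual substitute is to cut the sample into blocks and couple them with independent ones \cite{AY,DMR,Yu}. Pouzo \cite{Pouzo} asks how dependence affects the rate and the complexity term in \eqref{eqn:max}, and gives a generic chaining bound for stationary data with any rate of $\tau$-mixing. Deb and Mukherjee \cite{DM} give bracketing bounds for any rate of $\beta$-mixing.

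These bounds use particular entropy conditions, so they do not identify the complexity that governs a given class. Their proofs also need long blocks that are nearly independent. Data on a dense network, draws from an urn, and many long-memory series have no such blocks.

The tools available in this generality say little about \eqref{eqn:max}. Concentration inequalities \cite{KR,Marton,Samson} show that the supremum is close to its mean, but do not bound the mean. Sequential complexities \cite{RST} allow any dependence, with conditional centering, but give no convergence even for half-lines. Dagan, Daskalakis, Dikkala and Jayanti \cite{DDDJ} prove learnability under Dobrushin's condition. Their uniform convergence bound, however, needs a stronger condition on ratios of conditional densities.

We measure dependence by how much an observation changes the predictions of the other observations, taken one at a time. If this \emph{total influence} is at most $K$, then $\Pn$ is dominated in the convex order by a weighted independent sample whose size is of order $n/K$ (Theorem \ref{thm:convex}). The prototype is Hoeffding's comparison of sampling with and without replacement \cite{Hoeffding}. As a consequence, for every class $\F$, every law $P$ and every $K\ge2$,
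\begin{align}\label{eqn:intro}
\sup\big\{E\|\Pn-P\|_\F:\ \text{total influence at most }K\big\}\ \asymp\ E\|D_{n/K}-P\|_\F ,
\end{align}
where $D_\theta$ is a Dirichlet process with mean $P$ and precision $\theta$, and the constants are universal (Theorem \ref{thm:sharp}). For this notion of dependence, \eqref{eqn:intro} answers both halves of Pouzo's question. Dependence enters only through the effective sample size $n/K$, and the P\'olya urn is the worst case for all classes at once. One corollary is uniform convergence at the IID rate under Dobrushin's condition alone.

Total influence is a worst-case quantity, and it is large for many ordinary time series. We therefore prove a second inequality, valid for every sample and every bounded class (Theorem \ref{thm:general}). For mixing data it needs neither stationarity nor brackets, and it only involves the dependence between the past and a single future observation.

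Several ideas come from elsewhere. Bounded total influence is known as $\ell_\infty$-independence in the study of spin systems, where revealing coordinates in random order is a standard device \cite{ALO,CE}. Kaufman, Kyng and Sold\`a \cite{KKS} derive scalar and matrix Chernoff bounds from it. To our knowledge the comparison for all convex functions, and the compound Poisson supermartingale behind it, are new. Theorem \ref{thm:general} combines the double sample argument of \cite{VC} with subsampling and soft maxima, a pairing used for stable learning in \cite{DF}.

Section \ref{sec:main} states the results and discusses them. Section \ref{sec:proofs} contains the proofs, and the Appendix contains two supplementary lemmas.

\section{Maximal $L^1$ Inequalities}\label{sec:main}

The observations take values in a Polish space $\mathbb X$. Throughout, $Y_1,Y_2,\dots$ are IID with law $P$, and $\LL$ is a universal constant that may change from line to line. We write $\tv(Q,Q'):=\sup_B|Q(B)-Q'(B)|$ and $\osc g:=\sup g-\inf g$, so that $|Qg-Q'g|\le\tv(Q,Q')\osc g$.\footnote{As in \cite{Pouzo}, an expectation involving an infinite class is the supremum of the corresponding expectations over finite subclasses. All classes are therefore finite in the proofs.}

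We first describe the main argument informally. Reveal the observations in random order. At each stage, replace the sample by a Poisson sample drawn from the current predictive laws. To each observation not yet revealed, attach extra Poisson points with symmetric weights. Revealing an observation has two effects. It perturbs the predictive laws, which can raise the expectation of a convex function. It also removes some symmetric noise, which lowers that expectation. The first-order effect of the perturbation averages to zero. Its higher-order effects involve clusters of points, and by convexity a cluster is dominated by a single point with a larger weight. We choose the law of the weights so that the noise removed pays for these clusters.

\paragraph{Measures of Dependence.} For $A\subseteq[n]:=\{1,\dots,n\}$, let $P_j^A$ be the conditional law of $X_j$ given $(X_a)_{a\in A}$.

\begin{definition}[Total influence]
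The total influence of $X=(X_1,\dots,X_n)$ is
\begin{align*}
K(X):=1+\max_{A\subseteq[n],\ i\notin A}\ \operatorname{ess\,sup}\sum_{j\notin A\cup\{i\}}\tv\big(P_j^{A\cup\{i\}},P_j^A\big).
\end{align*}
\end{definition}

Always $1\le K(X)\le n$. Independent samples have $K(X)=1$. A sample drawn without replacement has $K(X)\le2$. If independent observations are each repeated $q$ times, then $K(X)\le q$. Replacing $X_i$ by $(i,X_i)$ does not change $K(X)$, so the functions below may depend on $i$.

The second measure is an average. Consider functionals of a probability measure of the form $u(Q)=h(Qg_1,\dots,Qg_r)$, with $h\in C^1$ and $g_1,\dots,g_r$ bounded and measurable. The derivative of $u$ at $Q$ is the function $u'(Q):=\sum_l\partial_lh(Qg_1,\dots,Qg_r)\,g_l$.

\begin{definition}[Bias modulus]
For $m\in\mathbb N$, let $\mathcal U_m$ be the set of such functionals that satisfy, for all $Q,Q'$,
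\begin{align*}
\osc u'(Q)\le1\quad\text{and}\quad\osc\big(u'(Q)-u'(Q')\big)\le m\,\tv(Q,Q').
\end{align*}
The bias modulus of the sample is $\omega(m):=\sup_{u\in\mathcal U_m}\{Eu(\Pn)-u(P)\}$.
\end{definition}

For independent data $\omega(m)\le m/n$. Proposition \ref{pro:omega} gives bounds for dependent data.

\paragraph{Measures of Complexity.} Let $(a_l)$ be the points of a Poisson process on $(0,\infty)$ with intensity $\theta a^{-1}e^{-a}da$, independent of $(Y_l)$. The Dirichlet process is $D_\theta:=\sum_la_l\delta_{Y_l}/\sum_la_l$. It is independent of $\sum_la_l$, which has mean $\theta$ \cite{Ferguson}.

\begin{definition}[Dirichlet complexity]
For $\F\subseteq L^1(P)$ and $\theta>0$,
\begin{align}\label{eqn:dirichlet}
\Delta_\theta(\F):=E\|D_\theta-P\|_\F=\frac1\theta E\sup_{f\in\F}\Big|\sum_la_l\big(f(Y_l)-Pf\big)\Big|.
\end{align}
\end{definition}

We also use the entropy of Vapnik and Chervonenkis. Let $N(\delta;y_1,\dots,y_m)$ be the least number of sup-norm balls of radius $\delta$ in $\R^m$ that cover $\{(f(y_1),\dots,f(y_m)):f\in\F\}$, and put
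\begin{align*}
H(\delta,m):=E\log\big(2N(\delta;Y_1,\dots,Y_m)\big).
\end{align*}
Both quantities depend on the data only through $P$.

\paragraph{Main Results.} The first result is the comparison with an independent sample.

\begin{theorem}\label{thm:convex}
There is a universal integer-valued random variable $\xi$, with $E\xi=1$ and $E2^{|\xi|/2}\le3$, that has the following property. Let $K(X)\le K$ and $s:=n/(128K)$. Let $N$ be Poisson with mean $s$ and let $\xi_l$ be copies of $\xi$, with $N$, the $\xi_l$ and the $Y_l$ all independent. Then, for every $d$, every $P$-integrable $v:\mathbb X\to\R^d$ and every convex $\Phi:\R^d\to[0,\infty)$,
\begin{align}\label{eqn:convex}
E\Phi\Big(\frac1n\sum_{i=1}^nv(X_i)\Big)\le E\Phi\Big(\frac1s\sum_{l=1}^N\xi_l\,v(Y_l)\Big).
\end{align}
\end{theorem}

\begin{proof}See Section \ref{sec:proof.convex}.\end{proof}

Nothing here depends on $d$. Taking $v=(f-Pf)_{f\in\F}$, the theorem compares all moments and exponential moments of $\|\Pn-P\|_\F$. For the first moment the comparison is sharp, class by class.

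\begin{theorem}\label{thm:sharp}
(i) If $K(X)\le K$, then $E\|\Pn-P\|_\F\le\LL\,\Delta_{n/K}(\F)$ for every $\F\subseteq L^1(P)$.

(ii) For every $P$, $n$ and $K\ge2$ there is an exchangeable sample with marginal $P$ and $K(X)\le K$ such that $E\|\Pn-P\|_\F\ge\frac12\Delta_{n/K}(\F)$ for every $\F\subseteq L^1(P)$.
\end{theorem}

\begin{proof}See Section \ref{sec:proof.sharp}.\end{proof}

The last result makes no assumption on the joint law of the data.

\begin{theorem}\label{thm:general}
For every sample and every class of measurable functions with values in $[-1,1]$,
\begin{align*}
E\|\Pn-P\|_\F\le\LL\int_0^1\min\Big\{1,\ \inf_{m\in\mathbb N}\Big(\omega(m)+\frac{H(\delta,m)}m\Big)\Big\}\,d\delta .
\end{align*}
\end{theorem}

\begin{proof}See Section \ref{sec:proof.general}.\end{proof}

\subsection{Interpretation and Implications}

\subsubsection{Effective sample size}

A maximal inequality for IID data yields one for dependent data, however it was proved. Let $R_P(m):=E\sup_{f\in\F}|\sum_{l\le m}(f(Y_l)-Pf)|$.

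\begin{corollary}\label{cor:transfer}
Suppose $R_P(m)\le\psi(m)$ for all $m\in\mathbb N$, where $\psi$ is concave and non-decreasing on $[0,\infty)$ with $\psi(0)=0$. If $K(X)\le K$, then
\begin{align*}
E\|\Pn-P\|_\F\le\LL\,\frac Kn\int_0^{n/K}\frac{\psi(x)}x\,dx .
\end{align*}
\end{corollary}

\begin{proof}See Section \ref{sec:proof.sharp}.\end{proof}

For $\psi(m)=\Gamma m^a$ the bound is $\LL a^{-1}\Gamma(K/n)^{1-a}$. A class of sets of VC dimension $V\ge1$ thus has error at most $\LL\sqrt{VK/n}$, and every $P$-Donsker class has error $O(\sqrt{K/n})$.

Local bounds transfer as well. Take a bounded class with $L^2(P)$-radius $\sigma$ and $L^2(P)$-bracketing entropy $O(\epsilon^{-w})$, where $0<w<2$. By \cite[Lemma 3.4.2]{VW}, applied with radius $\max\{\sigma,m^{-1/(2+w)}\}$, one can take $\psi(m)$ proportional to $\sqrt m\,\sigma^{1-w/2}+m^{w/(2+w)}$. This gives the IID local modulus with $n/K$ in place of $n$.

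\begin{example}\label{exa:ising}
Let $(\sigma_i)$ be a ferromagnetic Ising model on any finite graph, at any temperature and with any external field. Let $X_i=(\sigma_i,U_i)$, where the $U_i$ are independent noise variables. Ding, Song and Sun \cite{DSS} prove that the effect of switching a boundary spin on the mean of another spin is largest when there is no field. Conditioning on spins is a special case of a field. Hence
\begin{align*}
K(X)\le\chi:=\max_i\sum_jE_0[\sigma_i\sigma_j],
\end{align*}
where $E_0$ refers to zero field. On a transitive graph with no field, $\chi/n$ is exactly the variance of the average spin. So the effective sample size of this one average is valid for all classes of functions, even for critical or long-range models in which $\chi$ grows with $n$. $\triangle$
\end{example}

\subsubsection{The case of Dobrushin's condition}

Fix versions $\gamma_j(\cdot\mid x)$ of the law of $X_j$ given all other coordinates. For $i\ne j$, let $c_{ji}$ be the supremum of $\tv(\gamma_j(\cdot\mid x),\gamma_j(\cdot\mid x'))$ over $x,x'$ that differ only at $i$, and let $c_{jj}=0$. Dobrushin's condition is $\alpha:=\max_j\sum_ic_{ji}<1$.

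\begin{corollary}\label{cor:dobrushin}
Suppose $\alpha<1$. Let $a\in(0,1]$, and suppose $R_Q(m)\le\Gamma m^a$ for all $m$ and all mixtures $Q$ of $P_1,\dots,P_n$. Then, for a constant $\LL_a$ depending only on $a$,
\begin{align*}
E\|\Pn-P\|_\F\le\LL_a\,\Gamma\,\big((1-\alpha)n\big)^{a-1}.
\end{align*}
For a class of sets of VC dimension $V\ge1$, the bound is $\LL\sqrt{V/((1-\alpha)n)}$.
\end{corollary}

\begin{proof}
Let $\bar c:=\sum_{r\ge0}c^r$. Its row sums are at most $1/(1-\alpha)$. We use Dobrushin's comparison theorem \cite[Theorem 8.20]{Georgii}. It concerns two laws on a product space, the first with Dobrushin matrix at most $c$. If their conditional kernels at each site $l$ are everywhere within $b_l$ in total variation, then their $j$th marginals are within $\sum_l\bar c_{jl}b_l$.

Apply this to the laws of the remaining coordinates given $(X_a)_{a\in A}$ and given $X_i=x$ or $X_i=x'$, with $b_l=c_{li}$. Averaging over $x'$ gives $\tv(P_j^{A\cup\{i\}},P_j^A)\le\bar c_{ji}$ almost surely.

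For any $I\subseteq[n]$ we have $\sum_{i,j\in I}\bar c_{ji}\le|I|/(1-\alpha)$. So at least half of the indices $i\in I$ satisfy $\sum_{j\in I}\bar c_{ji}\le K:=2/(1-\alpha)$. Since $\bar c_{ii}\ge1$, they form a subsample with total influence at most $K$. Remove them and repeat. This splits the sample into subsamples of sizes $n_r\le2^{-r}n$, $r\ge0$. By Corollary \ref{cor:transfer}, the $r$th one contributes at most $\LL a^{-1}\Gamma K^{1-a}n_r^a$ to $nE\|\Pn-P\|_\F$. Sum over $r$.
\end{proof}

\subsubsection{Slow mixing and long memory}

To apply Theorem \ref{thm:general} one needs a bound on $\omega$. Put $b_0:=1$ and, for $l\ge1$,
\begin{align*}
b_l:=\frac1n\sum_{k=1}^nE\,\tv\big(P_k^{[k-l]},P_k\big),
\end{align*}
where $[k-l]$ is empty if $k\le l$. This is at most the $\beta$-mixing coefficient at lag $l$.

\begin{proposition}\label{pro:omega}
(a) For every $q\in\mathbb N$, $\ \omega(m)\le\frac mn\sum_{l=0}^{q-1}b_l+b_q$.

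(b) Let $(\G_k)_{k\le k_0}$ be a filtration such that $\bigcap_k\G_k$ is trivial and $\Pn$ is $\G_{k_0}$-measurable. Put $M_k:=E[\Pn\mid\G_k]$ and $\varsigma^2:=\sum_kE\,\tv(M_k,M_{k-1})^2$. Then $\omega(m)\le m\varsigma^2/2$.
\end{proposition}

\begin{proof}
For $u\in\mathcal U_m$, integration along the segment from $Q$ to $Q'$ gives
\begin{align}\label{eqn:taylor}
u(Q')-u(Q)\le(Q'-Q)u'(Q)+\tfrac m2\tv(Q,Q')^2 .
\end{align}
For (b), apply this to $M_{k-1},M_k$ and sum over $k$. The linear terms have mean zero, and $u(M_k)\to u(P)$ boundedly as $k\to-\infty$.

For (a) we use a telescoping argument in the manner of \cite{DR}. Let $Q_k:=P+n^{-1}\sum_{1\le i\le k}(\delta_{X_i}-P_i)$, so that $Q_k=P$ for $k\le0$ and $Q_n=\Pn$. These are probability measures with $\tv(Q_k,Q_{k-1})\le1/n$. Apply \eqref{eqn:taylor} to $Q_{k-1},Q_k$ and write
\begin{align*}
u'(Q_{k-1})=u'(Q_{k-q})+\sum_{l=1}^{q-1}\big(u'(Q_{k-l})-u'(Q_{k-l-1})\big).
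\end{align*}
The first term is determined by $X_1,\dots,X_{k-q}$ and has oscillation at most $1$. The $l$th term of the sum is determined by $X_1,\dots,X_{k-l}$ and has oscillation at most $m/n$. Integrate each term against $(\delta_{X_k}-P_k)/n$, condition on the observations that determine it, and sum over $k$.
\end{proof}

Suppose $b_l\le Cl^{-b}$ with $b>0$ and $b\ne1$, and let $\kappa:=\min\{1/2,\,b/(1+b)\}$. The choice $q=\lceil n/m\rceil$ gives $\omega(m)=O((m/n)^{\min\{b,1\}})$ for $m\le n$. If $H(\delta,m)\le C\delta^{-w}$ for all $m$, the integrand in Theorem \ref{thm:general} is $O(\min\{1,(\delta^{-w}/n)^\kappa\})$. For $w\kappa\ne1$ we obtain
\begin{align}\label{eqn:rates}
E\|\Pn-P\|_\F=O\big(n^{-\kappa}+n^{-1/w}\big).
\end{align}
These are the rates found in \cite{DM} for stationary $\beta$-mixing data and sup-norm brackets. Here they hold without stationarity, with a weaker coefficient and a smaller entropy.

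A bounded class is Glivenko--Cantelli for IID sampling exactly when $H(\delta,m)/m\to0$ for all $\delta>0$ \cite{VC}. By Theorem \ref{thm:general}, such a class satisfies $E\|\Pn-P\|_\F\to0$ along any sequence of samples with marginal $P$ for which $\omega(m)\to0$ for each fixed $m$. For $\beta$-mixing sequences the transfer of the Glivenko--Cantelli property is due to Nobel and Dembo \cite{ND}.

\begin{remark}
Conditions in total variation exclude some processes covered by \cite{Pouzo}, such as autoregressions with discrete noise. The proof handles them if $H$ is replaced by the entropy of $\F$ in the sup norm. One then chains from a fixed $f_0\in\F$ along sup-norm nets, and Section \ref{sec:proof.general} needs no truncation and no exceptional sets. The only functionals used are the soft maxima of Lemma \ref{lem:two}(a). Their derivatives are averages of normalized differences of elements of $\F$, with weights that move by at most $2m/n$ in $\ell^1$ between $Q_{k-1}$ and $Q_k$. So, for $l\ge2$, the coefficient $b_l$ can be replaced up to constants by Pouzo's $\tau(l-1)$. Hence \eqref{eqn:rates} holds for $\F-f_0$ under $\tau$-mixing alone. The rate $n^{-b/(1+b)}$ is obtained in \cite{Pouzo} for $w<1$ and with a rate on the strong mixing coefficients as well.
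\end{remark}

Part (b) needs no mixing. For a class of sets of VC dimension $V$ with $1\le V\le\varsigma^{-2}$, Sauer's lemma and Theorem \ref{thm:general} give
\begin{align}\label{eqn:vc}
E\|\Pn-P\|_\F\le\LL\,\varsigma\sqrt{V\log\big(e/(V\varsigma^2)\big)} .
\end{align}
For instance, $\varsigma^2=O(1/n)$ whenever the mixing matrix of \cite{KR} has bounded row sums.

\begin{example}
Let $X_j=\sum_{l\ge0}a_l\zeta_{j-l}$, with $a_0=1$ and $|a_l|=O(l^{-\varrho})$ for some $\varrho\in(1/2,1)$. Let the $\zeta_k$ be IID, centered and square integrable in $\R^d$, with $\tv(\mathrm{law}(\zeta_0+x),\mathrm{law}(\zeta_0))\le C|x|$. Such a process need not be strongly mixing. In the filtration of the innovations, revealing $\zeta_k$ moves the predictive law of $X_j$, $j>k$, by at most $C|a_{j-k}|(|\zeta_k|+E|\zeta_0|)$. Hence $\varsigma^2=O(n^{1-2\varrho})$. When $a_l\sim l^{-\varrho}$, this is the order of the variance of the sample mean. By \eqref{eqn:vc}, every VC class then converges at the rate of the sample mean, up to a factor $\sqrt{\log n}$. $\triangle$
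\end{example}

\subsubsection{The logarithm is necessary}

The logarithm in \eqref{eqn:vc} does not appear in Corollary \ref{cor:transfer}. A binary search, as in the lower bounds of online learning \cite{RST}, shows that it cannot be dropped.

\begin{proposition}
For all large $n$ there is an exchangeable real sample with $\varsigma^2\le1/n$ such that $E\|\Pn-P\|_\F\ge\sqrt{\log n/n}/\LL$, where $\F$ is the class of half-lines.
\end{proposition}

\begin{proof}
Let $J:=\lfloor\frac14\log_2n\rfloor$ and $\eta:=\lfloor\sqrt{n/J}\rfloor/n$. For large $n$ we have $\eta(2^J+J)\le1$. Let $P$ put mass $\eta$ on each of $1,\dots,2^J-1$ and the remaining mass on $2^J$. Run a binary search on $\{1,\dots,2^J-1\}$ with $J$ fair coins. On heads, move mass $\eta$ from $2^J$ to the current point and continue to its right. On tails, move mass $\eta$ from the current point to $2^J$ and continue to its left.

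This defines a martingale of probability measures with $\varsigma^2=J\eta^2\le1/n$. The final masses are multiples of $1/n$, so listing the atoms with multiplicity, in random order, gives an exchangeable sample. The visited points to the left of the final position of the search are those at which heads came up. The half-line ending there has expected deviation $\eta J/2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:convex}}\label{sec:proof.convex}

\paragraph{Step 1: the weights.} Define a sequence $(p_t)_{t\ge1}$ by
\begin{align}\label{eqn:p}
p_1:=\frac1{256},\qquad p_t:=2\sum_{r\ge2}\frac{4^r}{r!}\,p^{*r}_t\quad(t\ge2),
\end{align}
where $p^{*r}_t:=\sum_{t_1+\dots+t_r=t}p_{t_1}\cdots p_{t_r}$. The right side only involves $p_1,\dots,p_{t-1}$. By Lemma \ref{lem:weights}, $\sum_t2^tp_t\le1/64$, and so $\sum_tp_t\le1/128$. Define two measures on $\R$ by
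\begin{align*}
\nu_0:=p_1\delta_{256},\qquad\nu_1:=\sum_{t\ge2}\frac{p_t}2\big(\delta_{256t}+\delta_{-256t}\big).
\end{align*}
Then $\int a\,d\nu_0=1$ and $\nu_1$ is symmetric. Let $\xi$ equal $2$ with probability $1/2$, each of $\pm2t$ with probability $64p_t$ for $t\ge2$, and $0$ otherwise. Then $E\xi=1$ and $E2^{|\xi|/2}\le1+128/64=3$. Away from zero, the law of $128\xi$ is $128(\nu_0+\nu_1)$.

\paragraph{Step 2: reductions.} The function $\Phi$ is an increasing limit of non-negative Lipschitz convex functions, and these are uniform limits of smooth ones. So we may assume that $\Phi$ is Lipschitz and $C^1$. Both sides of \eqref{eqn:convex} are then continuous in $v\in L^1(P)$, so we may also assume that $v$ takes finitely many values.

Next we thin the sample. Independently of each other and of $X$, keep each observation with probability $1/K$, and otherwise replace it by a new symbol $\dagger$. Call the result $X'$, put $v(\dagger):=0$, and let $Z_j:=v(X_j')$. With $\Psi(y):=\Phi(Ky/n)$, Jensen's inequality gives
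\begin{align}\label{eqn:thin}
E\Phi\Big(\frac1n\sum_iv(X_i)\Big)\le E\Psi\Big(\sum_jZ_j\Big).
\end{align}
For $j\notin A$, let $Q_j^A$ be the law of $X'_j$ given $(X'_a)_{a\in A}$. It equals $(1-1/K)\delta_\dagger+K^{-1}P_j^{A'}$, where $A'$ is the set of kept indices in $A$. Hence, for all $A$ and $i\notin A$, almost surely
\begin{align}\label{eqn:unit}
\sum_{j\notin A\cup\{i\}}\tv\big(Q_j^{A\cup\{i\}},Q_j^A\big)\le\frac{K-1}K\le1 .
\end{align}

\paragraph{Step 3: the interpolation.} Let $i_1,\dots,i_n$ be a uniformly random ordering of $[n]$, independent of $X'$. Let $A_k:=\{i_1,\dots,i_k\}$, and let $\G_k$ be generated by $(i_l,X'_{i_l})_{l\le k}$. For $z$ in the finite range of $v$, put $\lambda_k(j,z):=\Pr(Z_j=z\mid\G_k)$. Write $z\cdot\nu$ for the image of $\nu$ under $a\mapsto az$, and define a measure on $\R^d$ by
\begin{align*}
L_k:=\sum_{j,z}\lambda_k(j,z)\ z\cdot\big(\nu_0+1\{j\notin A_k\}\nu_1\big).
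\end{align*}
Its total mass, $n\nu_0(\R)+(n-k)\nu_1(\R)$, is not random.

For a finite signed measure $L$ on $\R^d$ with finite first absolute moment, let
\begin{align*}
\CP(L):=e^{-L(\R^d)}\sum_{r\ge0}\frac{L^{*r}}{r!}.
\end{align*}
This signed measure has mass $1$, mean $\int y\,dL$ and finite first absolute moment, and $\CP(L+L')=\CP(L)*\CP(L')$. When $L\ge0$ it is the compound Poisson law. Let
\begin{align*}
U_k:=\int\Psi\,d\,\CP(L_k).
\end{align*}
The mean of $\CP(L_n)$ is $\sum_jZ_j$, so $U_n\ge\Psi(\sum_jZ_j)$. The measure $\CP(L_0)$ is the law of $128\sum_{l\le N}\xi_lv(Y_l)$, so $U_0$ is the right side of \eqref{eqn:convex}. In view of \eqref{eqn:thin}, it remains to show that $(U_k)$ is a supermartingale.

\paragraph{Step 4: the size of one step.} Fix $k<n$. Write $A:=A_k$, $m:=n-k$, $\lambda:=\lambda_k$, $S:=L_{k+1}-L_k$ and $E_k:=E[\,\cdot\mid\G_k]$. Given $\G_k$, the index $i_{k+1}$ is uniform outside $A$. Given $\G_k$ and $i_{k+1}$, the mean of $\lambda_{k+1}$ is $\lambda$. Therefore
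\begin{align}\label{eqn:drift}
E_kS=-\frac1m\sum_{j\notin A}\sum_z\lambda(j,z)\ z\cdot\nu_1 .
\end{align}
For $j\notin A$ define
\begin{align*}
\rho(j,z):=\begin{cases}|\lambda_{k+1}(j,z)-\lambda(j,z)|,&j\ne i_{k+1},\\ \lambda_{k+1}(j,z)+\lambda(j,z),&j=i_{k+1}.\end{cases}
\end{align*}
The indices in $A$ do not contribute to $S$, so
\begin{align}\label{eqn:absS}
|S|\le\sum_{j\notin A}\sum_z\rho(j,z)\ z\cdot(\nu_0+\nu_1).
\end{align}
We claim that
\begin{align}\label{eqn:rho}
\sum_{j\notin A}\sum_z\rho(j,z)\le4\qquad\text{and}\qquad E_k\,\rho(j,z)\le\frac4m\lambda(j,z).
\end{align}
In the first bound, the index $i_{k+1}$ contributes $2$, and the others contribute at most $2$ by \eqref{eqn:unit}.

The second bound uses the symmetry of covariances. Fix $j\notin A$ and $z$. For $i\notin A\cup\{j\}$, let $\phi_i(X_i'):=\Pr(Z_j=z\mid\G_k,X_i')-\lambda(j,z)$, and let $h_i$ be the sign of $\phi_i$. Then
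\begin{align*}
E_k|\phi_i(X_i')|&=\operatorname{Cov}\big(h_i(X_i'),1\{Z_j=z\}\mid\G_k\big)\\
&=E_k\Big[1\{Z_j=z\}\big(Q_i^{A\cup\{j\}}-Q_i^A\big)h_i\Big]
\le2E_k\Big[1\{Z_j=z\}\,\tv\big(Q_i^{A\cup\{j\}},Q_i^A\big)\Big].
\end{align*}
By \eqref{eqn:unit}, with the roles of $i$ and $j$ exchanged, the sum over $i$ is at most $2\lambda(j,z)$. The case $i_{k+1}=j$ adds $2\lambda(j,z)$. Each value of $i_{k+1}$ has probability $1/m$, and \eqref{eqn:rho} follows.

\paragraph{Step 5: the supermartingale inequality.} The function $\bar\Psi(y):=\int\Psi(y+y')\,\CP(L_k)(dy')$ is convex, Lipschitz, $C^1$ and $\G_k$-measurable. Let $\ell$ be its differential at zero, and put $B(y):=\bar\Psi(y)-\bar\Psi(0)-\ell(y)$. Then $B$ is convex, $B\ge0$ and $B(0)=0$. Since $U_{k+1}=\int\bar\Psi\,d\,\CP(S)$ and $S(\R^d)=-\nu_1(\R)$,
\begin{align}\label{eqn:expand}
U_{k+1}-U_k=\int\ell\,dS+e^{\nu_1(\R)}\sum_{r\ge1}\frac1{r!}\int B\,dS^{*r}.
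\end{align}
By \eqref{eqn:drift} and the symmetry of $\nu_1$, the first term has conditional mean zero. Put
\begin{align*}
B_t(z):=B(256tz)+B(-256tz),\qquad W_t:=\frac1m\sum_{j\notin A}\sum_z\lambda(j,z)B_t(z).
\end{align*}
For the term $r=1$, \eqref{eqn:drift} gives
\begin{align}\label{eqn:gain}
E_k\int B\,dS=-\sum_{t\ge2}\frac{p_t}2W_t .
\end{align}

Now let $r\ge2$. Consider points $y_l=\pm256t_lz_l$ for $l\le r$, and let $t:=t_1+\dots+t_r$. Their sum is the convex combination of the points $\pm256tz_l$ with weights $t_l/t$. Hence
\begin{align*}
B(y_1+\dots+y_r)\le\sum_{l=1}^r\frac{t_l}tB_t(z_l).
\end{align*}
Integrate this against the $r$-fold product of the right side of \eqref{eqn:absS}. In the $l$th term, summing out the other $r-1$ pairs $(j,z)$ gives a factor of at most $4^{r-1}$, by the first bound in \eqref{eqn:rho}. The weights $t_l/t$ add up to one, and $B\ge0$. Thus
\begin{align*}
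\int B\,dS^{*r}\le\int B\,d|S|^{*r}\le4^{r-1}\sum_{t\ge2}p_t^{*r}\sum_{j\notin A}\sum_z\rho(j,z)B_t(z).
\end{align*}
The second bound in \eqref{eqn:rho} and the definition \eqref{eqn:p} now give
\begin{align}\label{eqn:loss}
E_k\sum_{r\ge2}\frac1{r!}\int B\,dS^{*r}\le\sum_{t\ge2}W_t\sum_{r\ge2}\frac{4^r}{r!}p_t^{*r}=\sum_{t\ge2}\frac{p_t}2W_t .
\end{align}
All series converge absolutely, because $B$ grows at most linearly and $p_t$ decays exponentially. Inserting \eqref{eqn:gain} and \eqref{eqn:loss} in \eqref{eqn:expand} yields $E_kU_{k+1}\le U_k$. \qed

\subsection{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:transfer}}\label{sec:proof.sharp}

Let $V_l:=(f(Y_l)-Pf)_{f\in\F}$, and let $\|\cdot\|$ be the maximum norm. Theorem \ref{thm:convex} gives
\begin{align}\label{eqn:mult}
E\|\Pn-P\|_\F\le\frac1sE\Big\|\sum_{l\le N}\xi_lV_l\Big\|.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
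For summable constants with $0\le a_l'\le a_l$,
\begin{align}\label{eqn:contract}
E\Big\|\sum_la_l'V_l\Big\|\le E\Big\|\sum_la_lV_l\Big\|.
\end{align}
Indeed, by convexity it suffices to consider $a'_l\in\{0,a_l\}$, and then Jensen's inequality applies because the $V_l$ are independent and centered. By \eqref{eqn:dirichlet} and superposition of Poisson processes, it follows that $g(\theta):=\theta\Delta_\theta(\F)$ is non-decreasing.

(i) We have $\Pr(|\xi|\ge t)\le\min\{1,3\cdot2^{-t/2}\}$. The integral $\int_x^\infty a^{-1}e^{-a}da$ is at least $e^{-2x}\log2$, and it tends to infinity as $x\to0$. So there is a universal $C$ such that
\begin{align*}
\Pr(|\xi|\ge t)\le\int_{t/C}^\infty a^{-1}e^{-a}\,da\qquad\text{for all }t>0 .
\end{align*}
The points of a Poisson process on $(0,\infty)$, in decreasing order, are the images of unit-rate arrival times under the inverse of its tail intensity. Hence the positive weights among $\xi_1,\dots,\xi_N$, in decreasing order, can be coupled to lie below $Ca_1\ge Ca_2\ge\cdots$, where $(a_l)$ is as in \eqref{eqn:dirichlet} with $\theta=s$. The same is true of the absolute values of the negative weights. By \eqref{eqn:mult} and \eqref{eqn:contract},
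\begin{align*}
E\|\Pn-P\|_\F\le\frac{2Cg(s)}s\le\frac{2Cg(n/K)}s=256\,C\,\Delta_{n/K}(\F).
\end{align*}

(ii) Let $\theta:=2n/K$ and, given $D_\theta$, let $X_1,\dots,X_n$ be IID with law $D_\theta$. By \cite{BM}, $P_j^A=(\theta P+\sum_{a\in A}\delta_{X_a})/(\theta+|A|)$ for $j\notin A$. One more observation moves this law by at most $1/\theta$ in total variation. So $K(X)\le1+n/\theta\le K$. Since $E[\Pn\mid D_\theta]=D_\theta$,
\begin{align*}
E\|\Pn-P\|_\F\ge\frac{g(\theta)}\theta\ge\frac{g(n/K)}\theta=\frac12\Delta_{n/K}(\F).
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
In \eqref{eqn:mult}, write $\xi_l=\sum_{t\ge1}(1\{\xi_l\ge t\}-1\{\xi_l\le-t\})$. The number of $l\le N$ with $\xi_l\ge t$ has mean at most $3s2^{-t/2}\le2^{-t/2}n/K$, and likewise for $\xi_l\le-t$. Condition on $N$ and the weights, and use the concavity of $\psi$. The right side of \eqref{eqn:mult} is then at most $(2/s)\sum_{t\ge1}\psi(2^{-t/2}n/K)$. Since $\psi$ is non-decreasing, this sum is at most $\LL\int_0^{n/K}\psi(x)\,dx/x$.
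\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proof.general}

The data enter only through the following lemma. Part (b) does not involve the number of sets.

\begin{lemma}\label{lem:two}
Let $m\in\mathbb N$.

(a) If $\mathcal H$ is a finite set of functions with values in $[-1,1]$, then
\begin{align*}
E\max_{g\in\mathcal H}(\Pn-P)g\le\frac{\log|\mathcal H|}m+4\omega(m).
\end{align*}

(b) If $\mathcal C$ is a finite family of measurable sets, then
\begin{align*}
\max_{C\in\mathcal C}P(C)\le E\max_{C\in\mathcal C}\Pn(C)\le\frac1mE\max_{C\in\mathcal C}\sum_{l\le m}1_C(Y_l)+2\omega(m).
\end{align*}
\end{lemma}

\begin{proof}
(a) Let $u(Q):=m^{-1}\log\sum_ge^{m(Q-P)g}$. Then $u(Q)\ge\max_g(Q-P)g$ and $u(P)=m^{-1}\log|\mathcal H|$. The derivative is $\sum_gw_g\,g$ with probability weights $w_g\propto e^{m(Q-P)g}$, so its oscillation is at most $2$. Along the segment from $Q$ to $Q'$, the quantity $\sum_gw_g(g(x)-g(x'))$ has derivative $m\operatorname{Cov}_w(g(x)-g(x'),(Q'-Q)g)$. This is at most $4m\tv(Q,Q')$ in absolute value. Hence $u/4\in\mathcal U_m$.

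(b) The first inequality is Jensen's. Let $T(y_1,\dots,y_m):=\max_C\sum_l1_C(y_l)$ and $u(Q):=m^{-1}\int T\,dQ^{\otimes m}$. Then $u(Q)\ge\max_CQ(C)$. Also, $u$ is a polynomial in the masses of the atoms generated by $\mathcal C$, and $u'(Q)(x)=\int T(x,\cdot)\,dQ^{\otimes(m-1)}$. We have $|T(x,\cdot)-T(x',\cdot)|\le1$ and $\tv(Q^{\otimes(m-1)},Q'^{\otimes(m-1)})\le m\tv(Q,Q')$. Hence $u/2\in\mathcal U_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\delta_j:=2^{-j}$. Fix $J\ge0$ and positive integers $m_1,\dots,m_J$. Put $e_j:=\omega(m_j)+H(\delta_j,m_j)/m_j$ and $e_0:=0$.

For each $1\le j\le J$, draw an auxiliary IID sample of size $m_j$ from $P$, independent of the data. A minimal cover of radius $\delta_j$ on this sample partitions $\F$ into $N_j$ cells, with $E\log(2N_j)=H(\delta_j,m_j)$. Choose one function in each cell, and let $\pi_jf$ be the one in the cell of $f$. Then $|f-\pi_jf|\le2\delta_j$ on the auxiliary sample. Set $\pi_0f:=0$, $N_0:=1$ and $m_0:=m_1$. Define the exceptional sets and the truncated links by
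\begin{align*}
C_j(f):=\{|f-\pi_jf|>6\delta_j\},\qquad\Lambda_jf:=\max\big\{-18\delta_j,\ \min\{18\delta_j,\ \pi_jf-\pi_{j-1}f\}\big\}.
\end{align*}
We claim that
\begin{align}\label{eqn:chain}
\Big|f-\sum_{j=1}^J\Lambda_jf\Big|\le6\delta_J+48\sum_{j=1}^J\delta_j1_{C_j(f)} .
\end{align}
At a point outside all the $C_j(f)$, no link is truncated, and the left side is $|f-\pi_Jf|\le6\delta_J$. Otherwise let $j$ be the first index for which the point lies in $C_j(f)$. The earlier links are not truncated, so the left side is at most $|f-\pi_{j-1}f|+\sum_{l\ge j}18\delta_l\le12\delta_j+36\delta_j$. This proves \eqref{eqn:chain}.

There are at most $2N_jN_{j-1}$ functions $\pm\Lambda_jf$. Apply Lemma \ref{lem:two}(a), conditionally on the auxiliary samples and with $m=\max\{m_j,m_{j-1}\}$. It gives
\begin{align*}
E\max_f|(\Pn-P)\Lambda_jf|\le72\,\delta_j(e_j+e_{j-1}).
\end{align*}
In the same way, Lemma \ref{lem:two}(b) and Lemma \ref{lem:double} give $E\max_f(\Pn+P)(C_j(f))\le12e_j$. With \eqref{eqn:chain} we obtain
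\begin{align*}
E\|\Pn-P\|_\F\le12\delta_J+\LL\sum_{j=1}^J\delta_je_j .
\end{align*}

Let $e(\delta)$ be the integrand in the theorem. It is non-increasing, so $\sum_{j\ge1}\delta_je(\delta_j)\le2\int_0^1e$. If $e(\delta_j)<1$ for all $j\ge1$, optimize over the $m_j$ and let $J\to\infty$. Otherwise let $J+1$ be the first $j\ge1$ with $e(\delta_j)=1$. Then $\delta_J\le2\int_0^1e$, and we again optimize over $m_1,\dots,m_J$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.
\bibitem{AY} M. Arcones and B. Yu. Central limit theorems for empirical and $U$-processes of stationary mixing sequences. \emph{J. Theoret. Probab.} 7, 1994.
\bibitem{BM} D. Blackwell and J. MacQueen. Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} 1, 1973.
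\bibitem{CE} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem{DDDJ} Y. Dagan, C. Daskalakis, N. Dikkala and S. Jayanti. Learning from weakly dependent data under Dobrushin's condition. \emph{COLT}, 2019.
\bibitem{DF} Y. Dagan and V. Feldman. PAC learning with stable and private predictions. \emph{COLT}, 2020.
\bibitem{DM} N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978, 2024.
\bibitem{DR} J. Dedecker and E. Rio. On the functional central limit theorem for stationary processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 2000.
\bibitem{DSS} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.
\bibitem{DMR} P. Doukhan, P. Massart and E. Rio. Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
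\bibitem{Ferguson} T. Ferguson. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} 1, 1973.
\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}, 2nd ed. De Gruyter, 2011.
\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{KKS} T. Kaufman, R. Kyng and F. Sold\`a. Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. \emph{SODA}, 2022.
\bibitem{KR} L. Kontorovich and K. Ramanan. Concentration inequalities for dependent random variables via the martingale method. \emph{Ann. Probab.} 36, 2008.
\bibitem{Marton} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24, 1996.
\bibitem{ND} A. Nobel and A. Dembo. A note on uniform laws of averages for dependent processes. \emph{Statist. Probab. Lett.} 17, 1993.
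\bibitem{Pouzo} D. Pouzo. Maximal inequalities for empirical processes under general mixing conditions. arXiv preprint, 2024.
\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tewari. Sequential complexities and uniform martingale laws of large numbers. \emph{Probab. Theory Related Fields} 161, 2015.
\bibitem{Samson} P.-M. Samson. Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. \emph{Ann. Probab.} 28, 2000.
\bibitem{VW} A. van der Vaart and J. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{VC} V. Vapnik and A. Chervonenkis. Necessary and sufficient conditions for the uniform convergence of means to their expectations. \emph{Theory Probab. Appl.} 26, 1981.
\bibitem{Yu} B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 1994.
\end{thebibliography}
\normalsize

\appendix
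\section{Supplementary Lemmas}

\begin{lemma}\label{lem:weights}
The sequence defined in \eqref{eqn:p} satisfies $\sum_{t\ge1}2^tp_t\le1/64$.
\end{lemma}

\begin{proof}
Let $x_T:=\sum_{t\le T}2^tp_t$, so that $x_1=1/128$. For $r\ge2$ we have $\sum_{t\le T+1}2^tp_t^{*r}\le x_T^r$. If $x_T\le1/64$, then
\begin{align*}
x_{T+1}\le\frac1{128}+2\big(e^{4x_T}-1-4x_T\big)\le\frac1{128}+2(4x_T)^2\le\frac1{64}.
\end{align*}
The claim follows by induction.
\end{proof}

The next lemma is the double sample argument of \cite{VC}.

\begin{lemma}\label{lem:double}
Let $Y_1,\dots,Y_m,Y'_1,\dots,Y'_m$ be IID with law $P$. Let $\Xi$ be the largest value of $\#\{l:|f-g|(Y_l)>6\delta\}$ over the pairs $f,g\in\F$ that satisfy $\max_l|f-g|(Y'_l)\le2\delta$. Then $E\,\Xi\le6H(\delta,m)$.
\end{lemma}

\begin{proof}
Draw $m$ pairs of points first. Then decide by independent fair coins which member of each pair is primed. Before tossing the coins, fix a minimal cover of radius $\delta$ of the trace of $\F$ on the $2m$ points, and let $N'$ be its size. A product of covers of two halves is a cover, so $E\log N'\le2H(\delta,m)-2\log2$.

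For two centers $c,c'$, let $I(c,c')$ be the set of positions at which they differ by more than $4\delta$. Suppose $f,g$ are as in the statement and have centers $c,c'$. Then $I(c,c')$ contains no primed position, and it contains every position at which $|f-g|>6\delta$. A fixed set $I$ avoids the primed positions with probability at most $2^{-|I|}$. Given the pairs, therefore, $\Pr(\Xi\ge t)\le N'^2\,2^{-t}$. Summing over $t\ge1$ gives $E\,\Xi\le2E\log_2N'+2\le6H(\delta,m)$.
\end{proof}

\end{document}
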